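# A short proof of boundary convergence for branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Hutchcroft proved that a rescaled supercritical branching random walk converges almost surely to a random measure on the Martin boundary, whose mean is harmonic measure. We give a half-page proof, by applying one Fatou-type inequality to a test function $f$ and to $1-f$. The same argument shows that, on survival, the empirical distribution of the particles converges with no moment assumption on the offspring law.

## 1. Introduction

Let $P$ be the transition matrix of a transient irreducible Markov chain $(X_n)$ on a countable set $S$, and fix $o\in S$. Write $\mathbf P_x,\mathbf E_x$ for probability and expectation for the chain started at $x$. Let $\mathcal M$ be its Martin compactification.

The branching random walk with offspring distribution $\mu$ starts with one particle at $o$. At each time, every particle is independently replaced by a $\mu$-distributed number of children, and each child takes an independent step according to $P$. We write $\mathbb P,\mathbb E$ for probability and expectation for this process. Let $B_n(x)$ be the number of particles at $x$ at time $n$, and regard $B_n$ as a finite measure on $S\subseteq\mathcal M$. Let $Z_n=B_n(S)$, and let $m$ be the mean of $\mu$.

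We use two classical facts, both of which are also used in [CH].

* **(M)** The space $\mathcal M$ is compact and metrisable, and $X_n$ converges $\mathbf P_o$-almost surely to a point $X_\infty\in\mathcal M\setminus S$ [W1, Section 24, in particular Theorem 24.10].
* **(KS)** If $m>1$ and $\sum_{k\ge1}\mu(k)\,k\log k<\infty$, then the almost sure limit $W$ of the martingale $m^{-n}Z_n$ satisfies $\mathbb EW=1$ [KS, LPP].

Let $\nu$ be the law of $X_\infty$ under $\mathbf P_o$. Its support is called the *harmonic Martin boundary*.

**Theorem 1** (Candellero–Hutchcroft [CH, Theorem 1.1]). *Suppose that $m>1$ and $\sum_{k\ge1}\mu(k)\,k\log k<\infty$. Then $m^{-n}B_n$ almost surely converges weakly to a random measure $\mathbf W$ on $\mathcal M$. This measure is supported on the harmonic Martin boundary, and*

$$
\mathbb E\,\mathbf W(A)=\nu(A)\qquad\text{for every Borel set }A\subseteq\mathcal M. \tag{1}
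$$

Neither classical fact concerns the spatial distribution of the population. Fact (M) is about a single walker and is needed to state the theorem. Fact (KS) is about the number of particles, and we reprove it in the appendix for completeness.

### Earlier proofs

Descriptions and numbering for [CH] and [KW] refer to their arXiv versions of May 2022.

The proof in [CH] shows that all subsequential weak limits of $m^{-n}B_n$ coincide. It has four stages.

1. The mass that any such limit gives to a closed boundary set is bounded by the limit of a martingale built from a harmonic extension. This uses shrinking neighbourhoods, the portmanteau theorem and Markov's inequality (Lemma 3.3).
2. The bound is upgraded to an equality for open sets, closed sets and continuous functions (Lemma 3.4).
3. The support of every subsequential limit is located (Corollary 3.5).
4. The equality is made simultaneous over all continuous functions and all subsequential limits (Lemma 3.6).

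Independently, Kaimanovich and Woess [KW] studied more general branching mechanisms and compactifications. They obtain convergence of $m^{-n}B_n$ when the compactification is *Dirichlet regular*, meaning that every continuous boundary function has a continuous extension that is harmonic on $S$. One can then use harmonic test functions, which give martingales directly. This method has also been used for hyperbolic branching Brownian motion [W2, G].

Martin compactifications need not be Dirichlet regular, so that argument does not give all of Theorem 1. For example, the biased nearest-neighbour walk on $\mathbb Z$ has two Martin boundary points, but its bounded harmonic functions are constant.

### What is new

We prove Theorem 1 directly from Lemma 2 below, an inequality that holds for every function $S\to[0,1]$ and involves no topology. This replaces the four stages above, apart from the routine passage to a countable dense set of test functions. The proof needs no subsequential limits, harmonic extensions or approximation of open and closed sets, and it uses no tool beyond those in [CH]. Convergence and the identity (1) come from the same line, and the support statement is a special case of (1).

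Section 2 contains the whole proof. Section 3 gives a strengthening that, to my knowledge, is also new: $B_n/Z_n$ converges on survival for every offspring law, even one with infinite mean.

The ingredients have precedents. Supermartingales built from superharmonic functions appear in [CH], as does the passage from $f$ to $1-f$. When $f$ is an indicator, our function $u$ is the hitting probability used in their Lemma 3.3. For general $f$, it is a standard superharmonic majorant from optimal stopping [Sh]. Passing to tail suprema is also the device behind the Blackwell–Dubins convergence theorem for conditional expectations [BD], often called Hunt's lemma. The simplification comes from majorising the test function itself and then comparing only expectations.

## 2. The proof

Put $\beta_n=m^{-n}B_n$ and $\mathcal F_n=\sigma(B_0,\dots,B_n)$. Write $\lambda(f)$ for $\int f\,d\lambda$. A particle at $x$ has $m$ children on average, each with position distributed as $P(x,\cdot)$. Hence

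$$
\beta_0=\delta_o,\qquad \mathbb E\big[\beta_{n+1}(f)\mid\mathcal F_n\big]=\beta_n(Pf)\quad\text{for all }f:S\to[0,1]. \tag{2}
$$

**Lemma 2.** *For every $f:S\to[0,1]$,*

$$
\mathbb E\Big[\limsup_{n\to\infty}\beta_n(f)\Big]\le \mathbf E_o\Big[\limsup_{n\to\infty}f(X_n)\Big].
$$

*Proof.* Let $u(x)=\mathbf E_x[\sup_{k\ge0}f(X_k)]$, so that $f\le u\le1$. By the Markov property,

$$
P^nu(x)=\mathbf E_x\Big[\sup_{k\ge n}f(X_k)\Big],
$$

and in particular $Pu\le u$. By (2), $\beta_n(u)$ is a nonnegative supermartingale with mean $P^nu(o)$, so it converges almost surely. Fatou's lemma and bounded convergence now give

$$
\mathbb E\Big[\limsup_n\beta_n(f)\Big]\le\mathbb E\Big[\lim_n\beta_n(u)\Big]\le\lim_nP^nu(o)=\mathbf E_o\Big[\limsup_nf(X_n)\Big].\qquad\square
$$

*Proof of Theorem 1.* Let $f:\mathcal M\to[0,1]$ be continuous. By (M), $f(X_n)\to f(X_\infty)$ almost surely. Since $\beta_n(1)\to W$, we have

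$$
\liminf_n\beta_n(f)=W-\limsup_n\beta_n(1-f).
$$

Apply Lemma 2 to $1-f$ and to $f$, and use $\mathbb EW=1$:

$$
\nu(f)=1-\nu(1-f)\le\mathbb E\Big[\liminf_n\beta_n(f)\Big]\le\mathbb E\Big[\limsup_n\beta_n(f)\Big]\le\nu(f).
$$

Equality holds throughout. So $\beta_n(f)$ converges almost surely, and its limit has mean $\nu(f)$.

Since $\mathcal M$ is compact and metrisable, some countable family of such functions $f$ spans a dense subspace of $C(\mathcal M)$. Almost surely, $\beta_n(f)$ converges for every $f$ in this family and $\sup_n\beta_n(1)<\infty$. On this event, $\beta_n(f)$ converges for every $f\in C(\mathcal M)$, by uniform approximation. The limit is a positive linear functional of $f$. By the Riesz representation theorem, $\beta_n$ therefore converges weakly to a finite measure $\mathbf W$, which is measurable as an almost sure limit of random measures.

The measures $A\mapsto\mathbb E\,\mathbf W(A)$ and $\nu$ give the same integral to every continuous function, so they are equal. This is (1). Taking $A=\mathcal M\setminus\operatorname{supp}\nu$ shows that $\mathbf W$ is almost surely supported on the harmonic Martin boundary. $\square$

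## 3. Further consequences

Nothing in this section is needed for Theorem 1.

Section 2 used only (2), the identity $\mathbb EW=1$, and the convergence of the chain in a compact metrisable space. It therefore proves the following statement, word for word.

**Proposition 3.** *Let $K\supseteq S$ be a compact metrisable space in which $X_n$ converges $\mathbf P_o$-almost surely, and let $\nu$ be the law of the limit. Let $(\beta_n)$ be random finite measures on $S$, adapted to a filtration $(\mathcal F_n)$, that satisfy (2) and $\mathbb E[\lim_n\beta_n(1)]=1$. Then $\beta_n$ almost surely converges weakly to a random measure on $K$ with mean $\nu$.*

This covers the branching Markov chains of [KW], in which a particle at $x$ is replaced by a random population with mean measure $mP(x,\cdot)$. Identity (2) holds for $m^{-n}B_n$ in that setting. Kaimanovich and Woess prove that $m^{-n}Z_n$ is uniformly integrable under their uniform $L\log L$ condition, so its limit has mean one. Proposition 3 then applies without Dirichlet regularity.

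For the branching random walk of Section 1, we can dispense with (KS) by normalising by the actual population size. Let $\mathcal Z=\sigma(Z_0,Z_1,\dots)$, and let $\Sigma=\{Z_n>0\text{ for all }n\}$ be the survival event.

**Theorem 4.** *Let $\mu$ be any offspring distribution with $\mathbb P(\Sigma)>0$, possibly of infinite mean. Almost surely on $\Sigma$, the empirical distributions $\pi_n=B_n/Z_n$ converge weakly to a random probability measure $\pi_\infty$ on $\mathcal M$. For every Borel set $A\subseteq\mathcal M$,*

$$
\mathbb E[\pi_\infty(A)\mid\mathcal Z]=\nu(A)\quad\text{almost surely on }\Sigma.
$$

*Proof.* Fix $f:S\to[0,1]$ and condition on $\mathcal F_n$, with $Z_n>0$. The offspring numbers of the $Z_n$ particles are i.i.d. Given also their sum $Z_{n+1}$, each has conditional mean $Z_{n+1}/Z_n$, by symmetry. The children's steps are independent of the offspring numbers, so

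$$
\mathbb E\big[B_{n+1}(f)\mid\mathcal F_n,Z_{n+1}\big]=\frac{Z_{n+1}}{Z_n}\,B_n(Pf).
$$

Given $\mathcal F_{n+1}$, the law of $(Z_k)_{k>n+1}$ depends only on $Z_{n+1}$. Conditioning also on these later sizes therefore does not change the left side. Dividing by $Z_{n+1}$ gives

$$
\mathbb E\big[\pi_{n+1}(f)\mid\mathcal F_n\vee\mathcal Z\big]=\pi_n(Pf)\quad\text{on }\Sigma.
$$

Now take $H\in\mathcal Z$ with $H\subseteq\Sigma$ and $\mathbb P(H)>0$. Under $\mathbb P(\,\cdot\mid H)$, the measures $\pi_n$ satisfy (2) for the filtration $(\mathcal F_n\vee\mathcal Z)$, and $\pi_n(1)=1$. By Proposition 3, they converge almost surely on $H$, and $\mathbb E[\pi_\infty(A)\mid H]=\nu(A)$. Taking $H=\Sigma$ proves convergence, and varying $H$ proves the identity. $\square$

In the setting of Theorem 1, it follows that $\mathbf W=W\pi_\infty$ on $\Sigma$, while $\mathbf W=0$ off $\Sigma$. Thus (1) refines to

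$$
\mathbb E[\mathbf W(A)\mid\mathcal Z]=W\,\nu(A).
$$

**Remark.** Lemma 2 also recovers the description of $\mathbf W$ by harmonic extensions used in [CH] and [KW]. For continuous $f:\mathcal M\to[0,1]$, put $h(x)=\mathbf E_xf(X_\infty)$. By Lévy's upward theorem,

$$
h(X_n)=\mathbf E_o[f(X_\infty)\mid X_0,\dots,X_n]\longrightarrow f(X_\infty)
$$

almost surely, so $|f-h|(X_n)\to0$. Lemma 2 applied to $|f-h|$ gives $\mathbf W(f)=\lim_n m^{-n}B_n(h)$ almost surely.

## Appendix: proof of (KS)

This is the classical truncation argument; see, for example, [AH].

Let $N$ and $N_{n,i}$, for $n\ge0$ and $i\ge1$, be i.i.d. with law $\mu$, and realise the generation sizes as $Z_{n+1}=\sum_{i\le Z_n}N_{n,i}$. With $W_n=m^{-n}Z_n$,

$$
W_{n+1}-W_n=m^{-n-1}\sum_{i\le Z_n}(N_{n,i}-m).
$$

Split $N_{n,i}$ into $N_{n,i}\mathbf 1\{N_{n,i}\le m^n\}$ and $N_{n,i}\mathbf 1\{N_{n,i}>m^n\}$, and centre each part at its mean. This writes $W_{n+1}-W_n=C_n+D_n$, where $(C_n)$ and $(D_n)$ are martingale difference sequences. Since $\mathbb EZ_n=m^n$,

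$$
\mathbb E\,C_n^2\le m^{-n}\,\mathbb E[N^2;\,N\le m^n],\qquad \mathbb E|D_n|\le2\,\mathbb E[N;\,N>m^n].
$$

For an integer $k\ge1$, we have $\sum_{n:\,m^n\ge k}m^{-n}\le \frac{m}{(m-1)k}$, and at most $1+\log_mk$ integers $n\ge0$ satisfy $m^n<k$. Therefore

$$
\sum_n\mathbb E\,C_n^2\le\frac{m^2}{m-1},\qquad \sum_n\mathbb E|D_n|\le2\sum_{k\ge1}\mu(k)\,k\,(1+\log_mk)<\infty.
$$

So $\sum_n C_n$ converges in $L^2$, by orthogonality, and $\sum_n D_n$ converges in $L^1$. Hence $W_n\to W$ in $L^1$, and $\mathbb EW=1$. $\square$

## References

[AH] S. Asmussen and H. Hering, *Branching Processes*, Birkhäuser, 1983.

[BD] D. Blackwell and L. Dubins, Merging of opinions with increasing information, *Ann. Math. Statist.* 33 (1962), 882–886.

[CH] E. Candellero and T. Hutchcroft, On the boundary at infinity for branching random walk, *Electron. Commun. Probab.* 28 (2023), 1–12. arXiv:2205.15287.

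[G] D. Geldbach, Hyperbolic branching Brownian motion: the empirical limit measure, arXiv:2509.06730.

[KW] V. A. Kaimanovich and W. Woess, Limit distributions of branching Markov chains, *Ann. Inst. Henri Poincaré Probab. Stat.* 59 (2023), 1951–1983. arXiv:2205.13615.

[KS] H. Kesten and B. P. Stigum, A limit theorem for multidimensional Galton–Watson processes, *Ann. Math. Statist.* 37 (1966), 1211–1223.

[LPP] R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, *Ann. Probab.* 23 (1995), 1125–1138.

[Sh] A. N. Shiryaev, *Optimal Stopping Rules*, Springer, 1978.

[W1] W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

[W2] W. Woess, Notes on hyperbolic branching Brownian motion, arXiv:2405.07301.
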